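# Phase-locked massive pair plasma in the Friedmann Universe: its attractor and its tensor-to-scalar ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\tilde\Lambda$CDM scenario, a time-varying cosmological term drives inflation and a pressureless plasma of massive pairs, with density proportional to $H^2$, slows it. The scenario has so far given only an upper limit on the tensor-to-scalar ratio $r$, with an adjustable coefficient. We realise it by a covariant action in which the cosmological term depends on the phase of the pairs. We prove that this phase locks to the mass $M$ for initial data of any size. We also prove that the plasma law is a global attractor if and only if the cosmological term falls as the inverse square of the phase. The action fixes the perturbations. At leading order in $H/M$ we obtain $n_s$ and $r$ to all orders in $\epsilon=-\dot H/H^2$, and we find $f_{\rm NL}\simeq-0.98\,M/H$. Eliminating $M$ replaces the upper limit by an equality between $r$, $n_s$ and $f_{\rm NL}$ with no free parameter. Present data then give $0.008\lesssim r<0.034$.

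## 1 Introduction

A smooth expansion creates particles [1], but exponentially few of them when $M\gg H$. Such heavy particles can affect inflation only if something feeds them. In the $\tilde\Lambda$CDM scenario of Xue [2], the supply is a time-varying cosmological term with $p_\Lambda=-\rho_\Lambda$. In units $m_{\rm pl}=(8\pi G)^{-1/2}=1$, the flat Friedmann equations are
$$3H^2=\rho_M+\rho_\Lambda,\qquad 2\dot H=-(\rho_M+p_M).\tag{1.1}$$
Reference [2] finds fast pair oscillations numerically and assumes that they average to a plasma with
$$\rho_M=2\chi m^2H^2,\qquad p_M\simeq0,\tag{1.2}$$
so that $\epsilon=\chi m^2$. It adopts the single-field formulas $n_s=1-2\epsilon$ and $r=16\epsilon c_s$, with $c_s$ unspecified. A criterion for the end of inflation then yields its main result,
$$r<7.97\times10^4\,\chi\,(1-n_s)^3e^{(1-n_s)N_{\rm end}},\tag{1.3}$$
where the value of $\chi$ is chosen. The latest development [3] derives closed background equations. There $\chi$ depends on a momentum cut-off, the cosmological term is specified only by its equation of state, and perturbations are not treated.

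In this article we derive both the plasma and its perturbations from one action. Sections 2–4 prove that (1.2) is an attractor of the full nonlinear homogeneous equations, without averaging or a cut-off. Sections 5 and 6 replace (1.3) by
$$r\simeq3.57\,(1-n_s)\,|f_{\rm NL}|^{-\frac12-\frac23(1-n_s)},\qquad f_{\rm NL}<0,\tag{1.4}$$
where $f_{\rm NL}$ is the equilateral non-Gaussianity. This relation contains none of $\chi$, $c_s$ and $N_{\rm end}$, and it bounds $r$ from below.

We build on known ideas: a heavy complex field as dust [4], a source acting on its phase [5], a rolling speed fixed by a heavy mass [6], and perturbations with quadratic dispersion [7, 8]. Section 7 separates these from what is new.

## 2 Cosmological term and pair fields

Equations (1.1) imply $\dot\rho_M+3H(\rho_M+p_M)=-\dot\rho_\Lambda$. The left side vanishes for a field obeying the free Klein–Gordon equation. A varying cosmological term therefore requires an interaction.

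Take two canonical fields $\Phi_j=\sigma_je^{i\theta_j}$, $j=\pm$, of mass $M$ and opposite charges. We ask three things of $\rho_\Lambda$:

- It depends on the fields without derivatives, so its stress tensor is exactly $-\rho_\Lambda g_{\mu\nu}$.
- It exerts no force on the moduli $\sigma_j$, so the mass remains $M$.
- It conserves the charge, so it creates quanta in pairs.

Then $\rho_\Lambda$ depends only on the pair phase $\theta=(\theta_++\theta_-)/2$, and the action is
$$\mathcal S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac12\sum_j\big(|\partial\Phi_j|^2+M^2|\Phi_j|^2\big)-V(\theta)\Big],\qquad\rho_\Lambda=V.\tag{2.1}$$
The phase runs over the real line, as in axion monodromy [9], and (2.1) is an effective theory for $\Phi_j\ne0$. We treat the background fields classically. This is appropriate for highly occupied states such as the pair state used in [2]; see [10].

With $F=-V'(\theta)$, the homogeneous field equations are
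$$\ddot\Phi_j+3H\dot\Phi_j+M^2\Phi_j=\frac{iF}{2\Phi_j^*}.\tag{2.2}$$
Define
$$\rho_j=\tfrac12\big(|\dot\Phi_j|^2+M^2\sigma_j^2\big),\quad p_j=\tfrac12\big(|\dot\Phi_j|^2-M^2\sigma_j^2\big),\quad n_j=\sigma_j^2\dot\theta_j,\quad S=\sum_j\sigma_j\dot\sigma_j.$$
The Einstein equations are exactly (1.1), with $\rho_M=\sum\rho_j$ and $p_M=\sum p_j$. Multiplying (2.2) by $\Phi_j^*$ and taking imaginary and real parts gives
$$\dot n_j+3Hn_j=F/2,\qquad\dot S+3HS=2p_M.\tag{2.3}$$
The two species are created at equal rates, with no factor $e^{-M/H}$.

**Assumptions.** Throughout, $V$ is $C^2$, convex and non-increasing on a half-line $\theta>\theta_{\min}$, and $V\to0$ as $\theta\to\infty$. A *solution* means a solution of (1.1) and (2.2) with $H(0)>0$ and $n_\pm(0)>0$. The initial densities may be arbitrarily small or large, and we do not assume $H(0)\ll M$.

Since $V\ge0$ and $\rho_j^2=p_j^2+M^2n_j^2+M^2\sigma_j^2\dot\sigma_j^2$, we have
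$$Mn_j\le\rho_j,\qquad|S|\le3H^2/M,\qquad0\le-\dot H\le3H^2.\tag{2.4}$$

Every solution exists for all $t\ge0$. Indeed, $a^3n_j$ does not decrease, so $n_j>0$, $\dot\theta_j>0$ and $H>0$. Both $|\dot\Phi_j|$ and $M\sigma_j$ are at most $\sqrt6H(0)$. Finally, $\sigma_j\ge n_j/|\dot\Phi_j|$ keeps the fields away from zero on every bounded time interval.

## 3 Pair oscillation and phase locking

We separate the two senses of rotation by setting
$$A_j=\Phi_j-i\dot\Phi_j/M,\qquad B_j=\Phi_j+i\dot\Phi_j/M,\qquad z_j=B_j/A_j.$$
Then $|A_j|^2-|B_j|^2=4n_j/M>0$, so $|z_j|<1$. Also $\Phi_j=A_j(1+z_j)/2$, and
$$\frac{\rho_j}{Mn_j}=\frac{1+|z_j|^2}{1-|z_j|^2},\qquad\frac{p_j}{Mn_j}=-\frac{2\,{\rm Re}\,z_j}{1-|z_j|^2},\qquad\frac{\dot\Phi_j}{\Phi_j}=iM\frac{1-z_j}{1+z_j}.\tag{3.1}$$
Introduce the creation rate $\gamma_j=F/2n_j=d\ln(a^3n_j)/dt\ge0$. Equation (2.2) becomes, exactly,
$$\frac{\dot A_j}{A_j}=iM-\frac32H(1-z_j)+\frac{\gamma_j}2\,\frac{1-|z_j|^2}{1+z_j^*},\tag{3.2}$$
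$$\dot z_j=-2iMz_j+\frac32H(1-z_j^2)-\frac{\gamma_j}2(1-|z_j|^2)\frac{1+z_j}{1+z_j^*}.\tag{3.3}$$
The variable $z_j$ rotates at frequency $2M$. It carries the fast oscillations of the pressure, of $H$ and of $\rho_\Lambda$.

Because $(1-|z|^2)/|1+z^*|\le2$, Eq. (3.2) gives
$$\Big|\frac{d}{dt}\arg A_j-M\Big|\le\frac32H+\gamma_j.$$
Moreover $|\theta_j-\arg A_j|=|\arg(1+z_j)|<\pi/2$. Integrating, with $N=\ln[a/a(0)]$ and $Mn_j\le3H(0)^2$, we obtain
$$|\theta_j(t)-\theta_j(0)-Mt|\le\pi+\frac92N+\ln\frac{3H(0)^2}{Mn_j(0)}.\tag{3.4}$$
The phase advances by about $M/H$ per $e$-fold, while its error grows by at most $9/2$. It is thus locked to the mass, whatever the slope of $V$ and the amplitude of the oscillation.

## 4 The massive pair plasma as an attractor

We now find the late-time state in five steps.

**(i) $H\to0$ and $\theta/t\to M$.** First, $V(\theta(t))\to0$. Otherwise $\theta$ would increase to a finite limit at which $V>0$, and $F$ would stay above a positive constant by convexity. By (2.3), so would $n_j$. Since $\sigma_j$ is bounded, $\dot\theta_j=n_j/\sigma_j^2$ would then make $\theta$ unbounded, a contradiction.

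Next, $\int_0^t(\rho_M+p_M)\,dt\le2H(0)$. With $\Sigma=\sum\sigma_j^2$, Eq. (2.3) gives
$$2\int_0^tp_M\,dt=\Big[S+\frac32H\Sigma\Big]_0^t-\frac32\int_0^t\dot H\,\Sigma\,dt.$$
This is bounded, because $S$ and $\Sigma$ are bounded and $H$ is positive and monotone. Hence $\int_0^\infty\rho_M\,dt<\infty$. Since $\rho_M=3H^2-V$ tends to $3H(\infty)^2$, we conclude that $H\to0$. Then $N/t\to0$, and (3.4) gives $\theta/t\to M$.

**(ii) Removal of the fast pressure.** Set $\tilde H=H+S/4$. Combining $2\dot H+3H^2=V-p_M$ with (2.3) gives the exact identity
$$2\dot{\tilde H}+3\tilde H^2=V+\tfrac3{16}S^2.\tag{4.1}$$
By (2.4) and step (i), $S/H\to0$. Therefore $\tilde H/H\to1$ and $S^2=o(\tilde H^2)$.

**(iii) The density.** Suppose $\theta^2V\to\ell\in[0,\infty)$, and define $\epsilon\in(0,3/2]$ by
$$\ell=M^2(3-2\epsilon)/\epsilon^2.\tag{4.2}$$
For $u=t\tilde H$, Eq. (4.1) reads
$$2t\dot u=2u-(3+o(1))u^2+\ell/M^2+o(1).$$
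The last inequality of (2.4) gives $\liminf u\ge1/3$. For $u\ge1/4$, the polynomial $2u-3u^2+\ell/M^2$ is positive below $u=1/\epsilon$ and negative above it. Outside any neighbourhood of $1/\epsilon$, the quantity $t\dot u$ therefore eventually points towards $1/\epsilon$ and is bounded away from zero. Since $\int dt/t$ diverges,
$$tH\to1/\epsilon,\qquad\rho_M/H^2=3-V/H^2\to2\epsilon.\tag{4.3}$$

**(iv) The pressure.** Let $\ell>0$. For $c>1$, convexity gives
$$F(c\theta)\le\frac{V(\theta)-V(c\theta)}{(c-1)\theta}\le F(\theta).$$
Multiplying by $\theta^3$, and letting $\theta\to\infty$ and then $c\to1$, shows that $\theta^3F\to2\ell$. By (2.3),
$$t\frac{d}{dt}(t^2n_j)=\frac12t^3F-(3tH-2)\,t^2n_j.$$
The source tends to $\ell/M^3$ and the damping coefficient to $3/\epsilon-2>0$. Thus $t^2n_j\to1/(M\epsilon)$, that is, $Mn_j/H^2\to\epsilon$. Together with $\rho_j\ge Mn_j$ and (4.3), this forces $\rho_j/Mn_j\to1$. By (3.1), $z_j\to0$, $p_M/\rho_M\to0$ and $\dot\theta\to M$.

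**(v) The converse.** Suppose one solution has $\rho_M/H^2\to2\epsilon>0$. Then $V/\tilde H^2\to3-2\epsilon$, and (4.1) gives $d\tilde H^{-1}/dt\to\epsilon$. Hence $tH\to1/\epsilon$. As $\theta/t\to M$, the product $\theta^2V$ tends to the value (4.2).

We have proved the following.

**Theorem 1.** *Under the assumptions of Section 2, for $0<\epsilon<3/2$ these statements are equivalent:*

1. *$\theta^2V(\theta)\to M^2(3-2\epsilon)/\epsilon^2$ as $\theta\to\infty$.*
2. *Some solution has $\rho_M/H^2\to2\epsilon$.*
3. *Every solution has $\rho_M/H^2\to2\epsilon$, $\;p_M/\rho_M\to0$, $\;Mn_\pm/H^2\to\epsilon$ and $\dot\theta\to M$.*

*If instead $\theta^2V\to0$, every solution has $tH\to2/3$ and $\rho_M/3H^2\to1$.*

The plasma law (1.2) thus holds with $\chi m^2=\epsilon$, and it determines the asymptotic form of the cosmological term.

For inflation we also need the speed of convergence at finite $h=H/M$. Put $\xi_j=Mn_j/H^2$. The next statement is proved in Supplement A.

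**Theorem 2.** *Let $V=\ell/\theta^2$ with (4.2), let $0<\epsilon<1/2$, and let $2\epsilon<\lambda<3/2-\epsilon$. There are constants $\eta,C>0$, depending only on $\epsilon$ and $\lambda$, with the following property. If $h$, $|\xi_j-\epsilon|$ and $|z_j|$ are below $\eta$ at $N=N_1$, then for all $N\ge N_1$*
$$|\xi_j-\epsilon|+|z_j+i\epsilon h/2|\le C\big(e^{-\lambda(N-N_1)}+h^2\big).\tag{4.4}$$

By Theorem 1, every solution reaches this neighbourhood. The oscillation then decays almost as fast as $a^{-3/2}$, and (1.2) holds with relative error $O(H^2/M^2)$.

Inflation can also end dynamically. Take $V=\ell/\theta^2$ for $\theta\le\theta_1$, continued convexly so that it vanishes for $\theta\ge2\theta_1$. This is possible because the tangent at $\theta_1$ reaches zero at $3\theta_1/2$. Theorem 2 applies while $\theta\le\theta_1$, and the last sentence of Theorem 1 gives a subsequent era dominated by the pairs. We assume that the CMB modes freeze while $\theta<\theta_1$, so $\theta_1$ does not enter their spectra.

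## 5 Plasma perturbations and power spectra

This section and the next are tree-level calculations for $h\ll1$, made after the transient in (4.4) has decayed. The size of neglected terms follows from power counting.

We expand about the neutral background $\Phi_+=\Phi_-$. The difference $\Phi_+-\Phi_-$ is odd under exchange of the species. It appears at least quadratically in the action and does not enter tree-level correlators of the curvature perturbation $\zeta$. What remains is one field, $\Phi=(\Phi_++\Phi_-)/\sqrt2$, with flat field space and potential $U=\frac12M^2|\Phi|^2+V(\arg\Phi)$.

For such a model the quadratic Lagrangian, including gravity, is [11, 12]
$$\frac{L_2}{a^3}=\epsilon\big(\dot\zeta^2-p^2\zeta^2\big)+2\sqrt{2\epsilon}\,\Omega\,\dot\zeta Q+\frac12\big[\dot Q^2-(p^2+m_s^2)Q^2\big].\tag{5.1}$$
Here $p=k/a$, $Q$ is the fluctuation normal to the trajectory, $\Omega={\rm Im}(\ddot\Phi/\dot\Phi)$ is the turn rate, and $m_s^2=U_{;ss}-\Omega^2$, with $U_{;ss}$ the normal component of the Hessian.

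Equations (3.1) and (4.4) give $\dot\Phi/\Phi=iM-\epsilon H+O(Mh^2)$. The field equation then gives $\Omega=M[1+O(h^2)]$. In the orthonormal polar frame, the Hessian of $V$ has
$$V_{;\sigma\sigma}=0,\qquad V_{;\sigma\theta}=F/|\Phi|^2=O(MH),\qquad V_{;\theta\theta}=V''/|\Phi|^2=O(H^2).$$
The normal differs from the radial direction by an angle $O(h)$. Hence $U_{;ss}=M^2+O(H^2)$, and $m_s^2=O(H^2)$.

For $p\gg H$ the frequencies of (5.1) are $\sqrt{M^2+p^2}\pm M$, so there is no ghost or gradient instability. The upper branch remains in its adiabatic vacuum. The lower one becomes $E=p^2/2M$ and freezes at $p^2\sim MH$.

At that time the terms $\epsilon\dot\zeta^2$, $\dot Q^2$ and $m_s^2Q^2$ are smaller than the others by a factor $h$. Dropping them gives $Q=2\sqrt{2\epsilon}M\dot\zeta/p^2$ and
$$\mathcal S_2=\int dx\;2M\epsilon a^3\big[(\partial_x\zeta)^2-\zeta^2\big],\qquad x=\int_t^\infty E\,dt=\frac{k^2}{2(2-\epsilon)MHa^2}.\tag{5.2}$$
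No expansion in $\epsilon$ has been made. Since $a^3\propto x^{1-2\nu}$ with $\nu=(5-\epsilon)/[2(2-\epsilon)]$, the vacuum mode is
$$\zeta_k=(8M\epsilon a^3)^{-1/2}\sqrt{\pi x/2}\;H^{(1)}_\nu(x).$$
It tends to a constant as $x\to0$. It stays constant afterwards, because $Q$ has mass $2M$ outside the horizon and decays. With $H_*$ the Hubble rate at $k=aH$,
$$\Delta^2_\zeta=\frac{H_*^2}{8\pi^2\epsilon}\,\mathcal C_s\Big(\frac M{H_*}\Big)^{2\nu-2},\qquad\mathcal C_s=\frac{\Gamma(\nu)^2}{2\pi}\,[4(2-\epsilon)]^{2\nu-1}.\tag{5.3}$$
This scales as $k^{5-4\nu}$, so
$$n_s-1=-\frac{3\epsilon}{2-\epsilon},\qquad\epsilon=\frac{2(1-n_s)}{4-n_s}.\tag{5.4}$$
The tilt is about $-3\epsilon/2$, rather than the $-2\epsilon$ adopted in [2].

The tensor modes are those of power-law inflation [13]:
$$\Delta_h^2=\frac{2H_*^2}{\pi^2}\,\mathcal C_t,\qquad\mathcal C_t=\frac{\Gamma(\mu)^2}{\pi}[2(1-\epsilon)]^{2\mu-1},\qquad\mu=\frac{3-\epsilon}{2(1-\epsilon)}.$$
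Therefore
$$r=16\epsilon\,\frac{\mathcal C_t}{\mathcal C_s}\Big(\frac{H_*}M\Big)^{(2-n_s)/2}\big[1+O(h)\big].\tag{5.5}$$
For small $\epsilon$ this is $r\simeq5.41\,\epsilon\sqrt{H/M}$. The unspecified $c_s$ of [2] is thus replaced by $0.338\sqrt{H/M}$.

As a check, for $\epsilon\to0$ Eq. (5.3) reproduces Eqs. (4.13) and (4.14) of [8] at mixing $2M$. It also agrees with the exact de Sitter spectrum, Eq. (34) of [12], with mixing and super-horizon entropy mass both equal to $2M$. Stirling's formula applied to that result gives the first correction to (5.3) as a factor $1+9\pi h/32$.

## 6 Non-Gaussianity and tensor-to-scalar ratio

The mass in (5.5) can be measured independently through the bispectrum. We compute it at leading order in $\epsilon$ and $h$, where $H$ and $F=3Hn_0$ are constant and metric fluctuations decouple.

Write $\theta=Mt+\vartheta$ and $M|\Phi|^2=n_0(1+\delta)$, so that $n_0=2\epsilon H^2/M$ and $\zeta=-H\vartheta/M$. We drop the terms quadratic in $\dot\vartheta$ and $\dot\delta$, which are of relative order $h$, and the total derivative $d(a^3n_0\vartheta)/dt$. The action (2.1) reduces to
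$$L=a^3n_0\Big[\delta\,\dot\vartheta-\frac{(1+\delta)(\nabla\vartheta)^2}{2Ma^2}-\frac{(\nabla\delta)^2}{8Ma^2(1+\delta)}\Big].$$
Thus $a^3n_0\delta$ is conjugate to $\vartheta$, and the cubic Hamiltonian is
$$H_3=\frac{an_0}{2M}\int d^3x\;\delta\Big[(\nabla\vartheta)^2-\frac14(\nabla\delta)^2\Big].\tag{6.1}$$
It has no adjustable coefficient.

The linear modes are $\vartheta_k=P_k^{1/2}f(-ix)$ and $\delta_k=-2\partial_x\vartheta_k$, where
$$f(y)=\frac{2^{-1/4}}{\Gamma(5/4)}\,y^{5/4}K_{5/4}(y),\qquad P_k=\frac{2^{5/2}\Gamma(5/4)^2}{\pi}\,\frac{(MH)^{3/2}}{n_0k^3}.$$
Put $s=1/(4MHa^2)$ and $f_i=f(ik_i^2s)$, and let a prime denote the derivative of $f$ with respect to its argument. The in-in formula $\langle\vartheta^3\rangle=2\,{\rm Im}\int dt\,\langle\vartheta^3H_3(t)\rangle$ gives
$$B_\vartheta=\frac{n_0P_{k_1}P_{k_2}P_{k_3}}{(MH)^{3/2}}\;{\rm Im}\Big[i\int_0^\infty\frac{ds}{s^{3/2}}\sum_{\rm cyc}(\mathbf k_2\!\cdot\!\mathbf k_3)\,f_1'\,(f_2f_3+f_2'f_3')\Big].$$
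Rotating the contour to $s=-iy$ makes the integrand real, up to an overall factor $e^{i\pi/4}$. We obtain
$$B_\zeta=-\frac{4\Gamma(5/4)^2}{\pi}\,\frac MH\,\frac{(2\pi^2\Delta_\zeta^2)^2}{(k_1k_2k_3)^3}\int_0^\infty\frac{dy}{y^{3/2}}\sum_{\rm cyc}(\mathbf k_2\!\cdot\!\mathbf k_3)\,f_1'\,(f_2f_3+f_2'f_3'),\tag{6.2}$$
now with $f_i=f(k_i^2y)$. As $k_1\to0$ the integral is $O(k_1^2)$, which is the squeezed behaviour of the equilateral template.

At equal momenta, define $f_{\rm NL}=\frac5{18}B_\zeta/P_\zeta^2$. Then
$$f_{\rm NL}=-\frac{5\Gamma(5/4)^2}{3\pi}\,I\,\frac MH=-0.980\,\frac MH,\qquad I=-\int_0^\infty\frac{f'(f^2+f'^2)}{y^{3/2}}\,dy=2.247.\tag{6.3}$$
Supplement B evaluates $I$ as a convergent series.

In (6.3), $H$ is taken at freezing, $k^2=a^2MH$. Since $H\propto a^{-\epsilon}$, it is related to $H_*$ by $(H_*/M)^{1-\epsilon}=(H/M)^{1-\epsilon/2}$. The last power in (5.5) is then $(H/M)^{1/2+\epsilon+O(\epsilon^2)}$. Eliminating $\epsilon$ by (5.4) and $M/H$ by (6.3) gives
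$$\boxed{\,r=3.57\,(1-n_s)\,|f_{\rm NL}|^{-\frac12-\frac23(1-n_s)}\,\big[1+O(\epsilon)+O(1/|f_{\rm NL}|)\big].\,}\tag{6.4}$$

Combined CMB and BAO data give $n_s=0.9728\pm0.0029$ and, at 95% confidence, $r<0.034$ [14]. At the central value, $\epsilon=0.0180$ and (5.5) becomes
$$r=0.095\,(H_*/M)^{0.514}.$$
The tensor limit then requires $M/H_*\gtrsim7$. The $O(h)$ corrections exceed ten per cent at this end of the range.

Planck finds $f^{\rm equil}_{\rm NL}=-26\pm47$ [15], so $f_{\rm NL}>-120$ at two standard deviations. We apply this limit to (6.3), approximating the shape (6.2) by the equilateral template. With $\Delta_\zeta^2=2.1\times10^{-9}$ we find
$$0.008\lesssim r<0.034,\qquad3\times10^{14}\ {\rm GeV}\lesssim M\lesssim3\times10^{15}\ {\rm GeV}.\tag{6.5}$$
Raising $n_s$ by two standard deviations lowers the floor on $r$ to about $0.006$. Across this window the expansion parameter $|f_{\rm NL}|\Delta_\zeta$ is below $10^{-2}$, and the amplitude $|\Phi|=\sqrt{2\epsilon}\,h$ is below $0.03\,m_{\rm pl}$.

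## 7 Comparison with other inflation models

If $S$ is neglected and $\theta=Mt$, Eq. (4.1) is the background equation of mimetic matter with a potential. There an inverse-square potential is known to give power-law expansion [16]. The mimetic theory imposes the clock rate by a constraint and has no propagating scalar wave. Here the clock rate follows from (3.4), and the gradient energy of the pairs supplies the wave.

The use of a heavy complex field as dust is due to Babichev and Ramazanov [4]. With Gorbunov, they pumped its charge through a coupling of its phase to a separate inflaton [5]. In (2.1) there is no separate inflaton, and the pump is the cosmological term itself.

The closest dynamics is sidetracked inflation [6]. Our neutral sector is the large-amplitude limit of its "minimal geometry". That work found the rolling speed fixed by the heavy mass and the quadratic dispersion, and supported the attractor by approximate solutions and numerical integration. Theorems 1 and 2 prove a global attractor for (2.1), give a convergence rate, and identify exactly which potentials produce (1.2).

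The de Sitter modes of index $5/4$ and the scaling $f_{\rm NL}\propto M/H$ are known [7, 8]. De Sitter bispectra at arbitrary mixing have also been obtained [17], and (6.2) is a limit of one combination of their vertices. We claim no new class of shapes. What is new is the realisation of the $\tilde\Lambda$CDM plasma, the two theorems, the power-law result (5.5), and the relation (6.4) that follows because (2.1) fixes all the couplings.

## 8 Discussion

Unlike the limit (1.3), the relation (6.4) can fail from either side. For example, $r=0.02$ at the central $n_s$ requires $f_{\rm NL}\approx-20$. An upper limit $r<0.005$ would exclude the model under the present bound on $f_{\rm NL}$.

The relation is a prediction of the action (2.1), and a different completion of (1.1) and (1.2) could give another one. The pairs here are created by the phase coupling and not by gravity alone, and we have not derived $V(\theta)$ from a more fundamental theory. The theorems concern homogeneous solutions. A dedicated CMB fit of (6.2) would sharpen the lower end of (6.5). The decay of the pairs into radiation is not treated.

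## Supplemental Material

### A. Decay of the pair oscillation: proof of Theorem 2

Here a prime denotes $d/dN$. For $V=\ell/\theta^2$, Eqs. (1.1), (3.1) and (4.2) give
$$\epsilon_H\equiv-\frac{\dot H}{H^2}=\frac12\sum_j\xi_j\frac{|1-z_j|^2}{1-|z_j|^2},\qquad W\equiv\frac{MF}{2H^3}=\frac{\epsilon}{\sqrt{3-2\epsilon}}\Big(3-\sum_j\xi_j\frac{1+|z_j|^2}{1-|z_j|^2}\Big)^{3/2}.$$
The system closes on $\xi_j$, $z_j$ and $h$. It consists of
$$\xi_j'=W-(3-2\epsilon_H)\xi_j,\qquad h'=-\epsilon_Hh,$$
and Eq. (3.3) with $\gamma_j/H=W/\xi_j$. For the real six-vector $X=(\xi_\pm-\epsilon,z_\pm)$ it takes the form
$$X'=h^{-1}JX+G(X).$$
The antisymmetric matrix $J$ annihilates the $\xi$ components and multiplies each $z_j$ by $-2i$. The function $G$ is smooth near $0$ and independent of $h$. The vector $G(0)$ has $\xi$ components $0$ and $z$ components $\epsilon$.

Write $DG(0)=L_0+L_1$, where
$$L_0:\quad\delta\xi_j\mapsto-(3-2\epsilon)\,\delta\xi_j-\tfrac\epsilon2(\delta\xi_++\delta\xi_-),\qquad z_j\mapsto-(\tfrac32-\epsilon)z_j.$$
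This matrix is symmetric, with largest eigenvalue $-(3/2-\epsilon)$. The remainder $L_1$ has three blocks:

- $T_1$ maps $\delta\xi$ into the $z$ components.
- $T_2$ adds $-2\epsilon^2\,{\rm Re}(z_++z_-)$ to each $\xi$ component.
- $T_3$ maps $z_j$ to $(3/2-\epsilon)z_j^*$ and anticommutes with $J$.

With $J^{-1}$ taken on the $z$ components, the matrix $K=J^{-1}T_1-T_2J^{-1}+\frac12J^{-1}T_3$ satisfies $JK-KJ=L_1$.

Choose vectors $X_1$ and $X_2$, with vanishing $\xi$ components, such that
$$JX_1=-G(0),\qquad JX_2=-\epsilon X_1-DG(0)X_1.$$
The first equation gives $z_j=-i\epsilon/2$ in $X_1$. The second is solvable because this value is imaginary, so $T_2X_1=0$.

Then $w=X-hX_1-h^2X_2$ obeys
$$w'=(h^{-1}J+L_0+L_1)w+O(|w|^2+h^2),$$
and $v=(1+hK)w$ obeys
$$v'=(h^{-1}J+L_0)v+O(|v|^2+h^2).$$
The term containing $J$ does not change $|v|$. In a small enough neighbourhood of $v=h=0$ we therefore have
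$$|v|'\le-\lambda|v|+C_1h^2,\qquad0\le2\epsilon_H\le\lambda_1,$$
for some fixed $\lambda_1<\lambda$. The second inequality gives $h(N')^2\le h(N)^2e^{\lambda_1(N-N')}$ for $N'\le N$. Integrating the first,
$$|v(N)|\le|v(N_1)|\,e^{-\lambda(N-N_1)}+\frac{C_1}{\lambda-\lambda_1}\,h(N)^2.$$
Since $h$ does not increase, for small $\eta$ this bound keeps the solution inside the neighbourhood for all $N\ge N_1$. Returning to $X$ gives (4.4). ∎

### B. The bispectrum integral

With $c=2^{-1/4}/\Gamma(5/4)$ we have $f'=-c\,y^{5/4}K_{1/4}$, so
$$I=c^3\int_0^\infty y^{9/4}K_{1/4}\,\big(K_{5/4}^2+K_{1/4}^2\big)\,dy.$$
We use the standard integral, valid for $s>2\nu\ge0$,
$$\int_0^\infty y^{s-1}K_\nu^2\,dy=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma(\tfrac s2)^2\,\Gamma(\tfrac s2+\nu)\,\Gamma(\tfrac s2-\nu).$$
Together with the duplication formula, it gives
$$\mathcal M(s)\equiv\int_0^\infty y^{s-1}\big(K_{5/4}^2+K_{1/4}^2\big)\,dy=\sqrt{2\pi}\,\frac{(s-1)\,\Gamma(s/2)^2\,\Gamma(s-\frac12)}{(2s-5)\,\Gamma(s)}.$$
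Write the remaining factor as $K_{1/4}=\frac\pi{\sqrt2}(I_{-1/4}-I_{1/4})$ and expand both modified Bessel functions in powers of $y$. Each series has positive terms and may be integrated term by term. This gives
$$I=\frac{\pi c^3}{\sqrt2}\sum_{n\ge0}(a_n-b_n),\qquad a_n=\frac{2^{1/4}\mathcal M(2n+3)}{4^n\,n!\,\Gamma(n+\frac34)},\qquad b_n=\frac{2^{-1/4}\mathcal M(2n+\frac72)}{4^n\,n!\,\Gamma(n+\frac54)}.$$
The first terms are $a_0=2.5397$ and $b_0=1.4776$, and
$$\frac{a_{n+1}}{a_n}=\frac{(4n+1)(4n+7)(2n+3)}{32(n+1)^2(4n+3)},\qquad\frac{b_{n+1}}{b_n}=\frac{(2n+1)(n+2)(4n+7)}{2(n+1)(4n+5)^2}.$$
Both ratios are below $1/3$ for all $n\ge0$, so each remainder is less than half the last term kept. Nine terms give $\sum a_n=3.337$ and $\sum b_n=2.070$, with truncation errors below $10^{-4}$. Since $\pi c^3/\sqrt2=1.7738$, we obtain $I=2.247$, as used in (6.3).
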